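\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\cU{\mathcal U}
\def\cV{\mathcal V}
\def\cH{\mathcal H}
\def\Diff{\operatorname{Diff}}
\def\Orb{\operatorname{Orb}}
\def\dist{\operatorname{dist}}
\def\diag{\operatorname{diag}}
\def\id{\mathrm{id}}
\def\eps{\varepsilon}

\begin{document}

\title[The nonautonomous stability conjecture]{The stability conjecture for nonautonomous systems in every $C^r$ topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the $C^1$ topology, a diffeomorphism is structurally stable exactly when it satisfies Axiom A and strong transversality. For nonlinear nonautonomous systems, the known results mostly give sufficient conditions for stability. We prove the nonautonomous counterpart of the stability conjecture on every closed manifold and in every $C^r$ topology, $1\le r\le\infty$. Stability is understood in the sense of Andronov and Pontryagin, so conjugacies are close to the identity. We show that a sequence of diffeomorphisms is structurally stable if and only if every orbit in its hull has exponential dichotomies on both half-lines with transversal stable and unstable subspaces. This is also equivalent to uniform admissibility of the linearized equations. As applications, we obtain the same criterion for nonautonomous differential equations, and we determine the diffeomorphisms that are stable under $C^r$-small time-dependent perturbations.
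\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed manifold. We study the nonautonomous equations
\begin{align}
x'(t)&=X(t,x(t)),\qquad t\in\R,\label{ode}\\
x_{n+1}&=f_n(x_n),\qquad n\in\Z,\label{map}
\end{align}
where each $X(t,\cdot)$ is a vector field and each $f_n$ is a diffeomorphism of $M$. No periodicity or recurrence in time is assumed. Following Andronov and Pontryagin (\cite{AP}), we call such an equation \emph{structurally stable} if every uniformly small perturbation can be undone by a change of variables close to the identity. The change of variables may depend on time, but it and its inverse must be uniformly continuous. The basic problem is to decide which equations are structurally stable. One expects an answer in terms of the linearized equations
\begin{equation}\label{inh}
v_{n+1}=Df_n(x_n)v_n+w_{n+1},\qquad n\in\Z.
\end{equation}
The pair $(\ell^\infty,\ell^\infty)$ is called \emph{admissible} for \eqref{inh} if every bounded input $w$ has a bounded output $v$, not necessarily unique.

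For a single diffeomorphism and autonomous perturbations, Palis and Smale (\cite{PS}) conjectured in 1970 that structural stability is equivalent to Axiom A with strong transversality. Sufficiency was proved by Robbin (\cite{Rb}) and Robinson (\cite{Rs2}). Necessity in the $C^1$ topology was proved by Ma\~n\'e (\cite{Ma2}), using perturbation lemmas that are special to that topology. Franks (\cite{Fr2}) considered diffeomorphisms $f$ such that every composition of $n$ maps near $f$ is conjugate to $f^n$, and characterized them by the same two conditions. His perturbations are also small only in $C^1$. Admissibility enters through the theorem of Pliss (\cite{Pl}), which identifies it with exponential dichotomies on both half-lines plus transversality. Combining this with \cite{Ma1}, Pilyugin and Tikhomirov (\cite{PT}) proved that Lipschitz shadowing implies structural stability.

The nonautonomous theory was started in 1973 by Lerman and Shilnikov (\cite{LS}). It has been developed mainly for gradient-like equations in low dimensions, where dichotomies on both half-lines are assumed from the outset (see \cite{LG} and the survey \cite{GL}). Sufficient conditions for various forms of stability were also found by Kryzhevich and Pliss (\cite{KP}), by Muentes Acevedo (\cite{Mu}) for the Anosov families of \cite{AF}, and by Tikhomirov (\cite{Ti}) in the related setting of Banach spaces. For \emph{linear} equations on a half-line, Palmer (\cite{Pa}) proved that structural stability implies exponential dichotomy. To our knowledge, the necessity of hyperbolicity for general nonlinear equations \eqref{ode} and \eqref{map} has remained open, even in the $C^1$ topology.

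In this paper we solve this problem in every dimension and for every $1\le r\le\infty$. \emph{Equation \eqref{map} is $C^r$-structurally stable if and only if every linearized equation in its hull has exponential dichotomies on $\Z_+$ and $\Z_-$ with transversal stable and unstable subspaces, and this holds if and only if $(\ell^\infty,\ell^\infty)$ is admissible for \eqref{inh} uniformly over all orbits.} Time dependence helps in one respect: the derivative along a whole orbit can be changed by a $C^r$-small perturbation. On the other hand, there are no periodic orbits and orbits cannot be closed, so the usual starting point of the autonomous proofs is missing.

Section~\ref{s2} contains the definitions and two perturbation lemmas. In Section~\ref{s3} we derive stability from admissibility, by Robbin's method with an explicit Green function. Our main contribution is the converse. In Section~\ref{s4} we obtain the dichotomies from the shadowing property of all nearby systems. In Section~\ref{s5} we obtain transversality from the local topology of the space of orbits, which completes the main result, Theorem~\ref{main}. Section~\ref{s6} treats Eq.~\eqref{ode} and time-dependent perturbations of a single diffeomorphism.

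\section{Preliminaries}\label{s2}

Throughout, $M$ is a closed connected smooth Riemannian manifold of dimension $d\ge1$, and $r\in\{1,2,\dots,\infty\}$. The group $\Diff^r(M)$ carries the $C^r$ topology.

\subsection{Systems and structural stability}

A \emph{$C^r$ system} is a sequence $F=(f_n)_{n\in\Z}$ whose terms form a relatively compact subset of $\Diff^r(M)$. Thus the derivatives of $f_n^{\pm1}$ up to order $r$ are bounded and equicontinuous. A $C^\infty$ system is called \emph{smooth}. For an open neighbourhood $\cV$ of $\id$ in $\Diff^r(M)$, let $\cU(F,\cV)$ be the set of $C^r$ systems $G=(g_n)$ with $g_nf_n^{-1}\in\cV$ for all $n$. These sets form a neighbourhood base at $F$ for $C^r$ convergence that is uniform in $n$.

The \emph{hull} $\cH(F)$ is the closure of the set of translates $(f_{n+t})_n$, $t\in\Z$, under termwise convergence. It is compact. A limit of translates with $|t_j|\to\infty$ is a \emph{limit system} of $F$. Each member of $\cH(F)$ is a translate or a limit system of $F$, and its own limit systems are limit systems of $F$.

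An \emph{orbit} is a solution $x=(x_n)_{n\in\Z}$ of \eqref{map}. The space $\Orb(F)$ of orbits has the metric $d_\infty(x,y)=\sup_n\dist(x_n,y_n)$. A sequence $y$ is an \emph{$\eta$-pseudo-orbit} if $\dist(f_n(y_n),y_{n+1})\le\eta$ for all $n$. The system has the \emph{shadowing property} if for every $\eps>0$ there is $\eta>0$ such that every $\eta$-pseudo-orbit lies within $d_\infty$-distance $\eps$ of an orbit.

Systems $F$ and $G$ are \emph{$\eps$-conjugate} if there are homeomorphisms $h_n$ of $M$ such that $\{h_n\}$ and $\{h_n^{-1}\}$ are equicontinuous and
\[
h_{n+1}f_n=g_nh_n,\qquad \dist(h_n(z),z)\le\eps\qquad(n\in\Z,\ z\in M).
\]
Such a conjugacy induces a homeomorphism $\Orb(F)\to\Orb(G)$ that moves each orbit by at most $\eps$. We call $F$ \emph{$C^r$-structurally stable} if for every $\eps>0$ there is $\cV$ such that every $G\in\cU(F,\cV)$ is $\eps$-conjugate to $F$.

\subsection{Exponential dichotomy and admissibility}

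A sequence $A=(A_n)$ of invertible $d\times d$ matrices is \emph{bounded} if $\sup_n\|A_n^{\pm1}\|<\infty$. Its \emph{solutions} are those of $v_{n+1}=A_nv_n$, and $A(n,m)$ denotes the transition matrix from time $m$ to time $n$. The sequence has an \emph{exponential dichotomy} on $J\in\{\Z_+,\Z_-,\Z\}$ if there are $C,\alpha>0$ and projections $\Pi_n$ with $\Pi_nA(n,m)=A(n,m)\Pi_m$ such that
\[
\|A(n,m)\Pi_m\|+\|A(m,n)(I-\Pi_n)\|\le Ce^{-\alpha(n-m)}\qquad(n\ge m\text{ in }J).
\]
Let $S(A)$ and $U(A)$ consist of the values at time $0$ of the solutions that are bounded on $\Z_+$ and on $\Z_-$, respectively. A \emph{forward limit} of $A$ is a two-sided sequence $(\lim_jA_{n+t_j})_{n\in\Z}$ with $t_j\to+\infty$.

The \emph{linearization} along an orbit $x$ is $A_n=Df_n(x_n)$, written in orthonormal bases of the spaces $T_{x_n}M$. By compactness, if $A$ is a linearization of a system in $\cH(F)$, then every forward limit of $A$ is a linearization of a limit system of $F$. We consider three conditions.
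\begin{itemize}
\item[(H)] Every linearization $A$ of every system in $\cH(F)$ has exponential dichotomies on $\Z_+$ and on $\Z_-$.
\item[(T)] Every such $A$ satisfies $S(A)+U(A)=\R^d$.
\item[(A)] There is $K$ such that, for every orbit $x$ of $F$ and every bounded sequence $w_n\in T_{x_n}M$, Eq.~\eqref{inh} has a solution with $\|v\|_\infty\le K\|w\|_\infty$.
\end{itemize}
Conditions (H) and (T) play the roles of Axiom A and strong transversality.

\subsection{Perturbations}

For $\psi\in\Diff^\infty(M)$, let $G^\psi$ be the system obtained from $G$ by replacing $g_{-1}$ with $\psi g_{-1}$. The set of $\psi$ with $G^\psi\in\cU(F,\cV)$ is open. The first lemma is a time-dependent form of Franks' lemma (\cite{Fr1}).

\begin{lemma}\label{pert}
Given a $C^r$ system $F$ and $\cV$, there is $\delta>0$ such that the following hold for every $F'\in\cH(F)$.
\begin{itemize}
\item[(a)] Every $\delta$-pseudo-orbit of $F'$ is an orbit of some $G\in\cU(F',\cV)$.
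\item[(b)] If $A$ is the linearization along $x\in\Orb(F')$ and $\sup_n\|B_n-A_n\|\le\delta$, then some smooth $G\in\cU(F',\cV)$ has the orbit $x$ with linearization $B$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a smooth radial cut-off function $\chi$, equal to $1$ near $0$ and supported in a ball of radius less than the injectivity radius. Define $\psi_{p,c,E}$ in normal coordinates at $p\in M$ by $u\mapsto u+\chi(u)(c+Eu)$. For small $\delta_1$, the maps with $|c|+\|E\|\le\delta_1$ form a compact subset of $\Diff^\infty(M)$, which shrinks to $\id$ as $\delta_1\to0$.

For a pseudo-orbit $y$ as in (a), take $g_n=\psi_{p,c,0}f_n'$ with $p=f'_n(y_n)$ and $\exp_pc=y_{n+1}$.

For (b), approximate the compact closure of $\{f_n\}$ in $\Diff^r(M)$ by a finite set of smooth diffeomorphisms, and choose $\bar f_n$ in this set close to $f'_n$. Put $g_n=\psi_{x_{n+1},c,E}\bar f_n$, where $c$ and $E$ are determined by $g_n(x_n)=x_{n+1}$ and $Dg_n(x_n)=B_n$. Both $c$ and $E$ are uniformly small if the approximation is fine enough and $\delta$ is small.
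\end{proof}

\begin{lemma}\label{windows}
Let $F'$ be a limit system of $F$, and let $G^k\in\cU(F',\cV)$, $k\ge1$, converge uniformly to a member of $\cU(F',\cV)$. Then there is one system $\hat G\in\cU(F,\cV)$ such that every pair $(F',G^k)$ is a limit of simultaneous translates of $(F,\hat G)$.
\end{lemma}

\begin{proof}
Choose $t_j$ such that $f_{n+t_j}\to f_n'$ for every $n$ and the intervals $[t_j-j,t_j+j]$ are disjoint. Let $k(j)$ take every value infinitely often. Put
\[
\hat g_{n+t_j}=g^{k(j)}_n(f_n')^{-1}f_{n+t_j}\qquad(|n|\le j),
\]
and put $\hat g_n=f_n$ at all other times. The set $\{g^k_n:k\ge1,\ n\in\Z\}$ is relatively compact, so $\hat G$ is a $C^r$ system. It has the required properties by construction.
\end{proof}

\section{Admissibility implies structural stability}\label{s3}

\begin{theorem}\label{suff}
Let $F$ be a $C^1$ system. Conditions {\rm(H)} and {\rm(T)} together imply {\rm(A)}. If {\rm(A)} holds, then there are $K_0$ and $\cV\subset\Diff^1(M)$ such that every $G\in\cU(F,\cV)$ is $K_0\Delta$-conjugate to $F$, where $\Delta=\sup_{n,z}\dist(f_n(z),g_n(z))$. The conjugating maps and their inverses are uniformly H\"older continuous.
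\end{theorem}

As in Robbin's proof (\cite{Rb}), injectivity of the conjugacy will follow from a Lipschitz estimate in a metric on orbits. As in \cite{Rs2}, the $C^1$ case requires smoothing the derivative.

\medskip\noindent{\bf Proof of Theorem~\ref{suff}.}
Assume either (A), or (H) and (T). We derive (A) and the conjugacy from the following dual property. This duality is well known; see \cite{Dr} for a general version.

\begin{lemma}\label{adj}
If $A$ is a linearization of a system in $\cH(F)$, then $\xi_n=A_n^T\xi_{n+1}$ has no nonzero bounded solution on $\Z$.
\end{lemma}

\begin{proof}
Let $\xi$ be such a solution. For every solution $v$ of $A$, the product $\langle\xi_n,v_n\rangle$ is constant. Under (H), this gives $\xi_0\perp S(A)+U(A)$, contrary to (T).

Condition (A) passes to the hull by taking termwise limits. Apply it to $w_n=\xi_n/|\xi_n|$. The bounded output $v$ satisfies
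\[
\langle\xi_{n+1},v_{n+1}\rangle-\langle\xi_n,v_n\rangle=|\xi_{n+1}|.
\]
Summing gives $\sum|\xi_n|<\infty$, so $\xi_n\to0$ as $|n|\to\infty$. Summing again gives $\sum|\xi_n|=0$, a contradiction.
\end{proof}

The statement does not depend on the Riemannian metric, so we regard $M$ as a submanifold of some $\R^p$. In the rest of this proof we use Euclidean distances, which are equivalent to Riemannian ones. Let $\pi$ be the nearest point retraction of a tubular neighbourhood onto $M$, and put $\Gamma_n(z)=D(f_n\pi)(z)$ for $z\in M$. For $x\in\Orb(F)$ define operators on sequences in $\R^p$ by
\[
(L_xv)_n=v_n-\Gamma_{n-1}(x_{n-1})v_{n-1},\qquad (L_x^*\xi)_n=\xi_n-\Gamma_n(x_n)^T\xi_{n+1}.
\]
The matrix $\Gamma_n(z)$ vanishes on normal vectors. Hence the solutions of $L_x^*\xi=0$ are tangent to $M$ and solve the equation of Lemma~\ref{adj}.

\begin{lemma}\label{l2}
There is $c>0$ with $\|L_x^*\xi\|_2\ge c\|\xi\|_2$ for all $x\in\Orb(F)$ and $\xi\in\ell^2$.
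\end{lemma}

\begin{proof}
There is $C_0$ such that $\|\zeta\|_\infty\le C_0\|L_x^*\zeta\|_\infty$ for all $x$ and all bounded $\zeta$. Otherwise we could find $x^j,\zeta^j,t_j$ with $\|\zeta^j\|_\infty=1$, $|\zeta^j_{t_j}|\ge1/2$ and $\|L_{x^j}^*\zeta^j\|_\infty\to0$. Translating by $t_j$ and passing to a limit would contradict Lemma~\ref{adj}.

We now insert exponential weights, a usual device in admissibility theory (see, e.g., \cite{DZZ}). For $\zeta_n=e^{-b|n-k|}\xi_n$ we have
\[
|(L_x^*\zeta)_n|\le e^{-b|n-k|}|(L_x^*\xi)_n|+(e^b-1)\sup\|\Gamma\|\,\|\zeta\|_\infty .
\]
For a fixed small $b>0$ it follows that $|\xi_k|\le2C_0\sup_ne^{-b|n-k|}|(L_x^*\xi)_n|$. Square this inequality, replace the supremum by a sum, and sum over $k$.
\end{proof}

Let $0<\eta\le c/2$. By equicontinuity there are matrix functions $\tilde\Gamma_n$ on $M$ with $\|\tilde\Gamma_n-\Gamma_n\|\le\eta$ and a common Lipschitz constant $\Lambda=\Lambda(\eta)$. Define $\tilde L_x$ with $\tilde\Gamma$ in place of $\Gamma$. Our Green operator is
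\[
J_x=\tilde L_x^*H_x^{-1},\qquad H_x=\tilde L_x\tilde L_x^*.
\]

\begin{lemma}\label{green}
There are $K\ge1$ and $\gamma>0$, independent of $\eta$, with the following property. Put $|u|_k=\sup_ne^{-\gamma|n-k|}|u_n|$. For $x,y\in\Orb(F)$, $w\in\ell^\infty$ and $k\in\Z$, we have $\tilde L_xJ_xw=w$ and
\[
\|J_xw\|_\infty\le K\|w\|_\infty,\quad |J_xw|_k\le K|w|_k,\quad |(J_x-J_y)w|_k\le K\Lambda\|w\|_\infty|x-y|_k .
\]
\end{lemma}

\begin{proof}
On $\ell^2$ we have $c^2/4\le H_x\le a$ for a fixed $a>c^2/4$, and $H_x$ is block tridiagonal. We argue as in \cite{DMS}. In the series $H_x^{-1}=a^{-1}\sum_{j\ge0}(I-H_x/a)^j$, the $j$th power has norm at most $q^j$, where $q=1-c^2/(4a)$. It has no nonzero blocks at distance greater than $j$ from the diagonal. So the $(n,m)$ block of $H_x^{-1}$ is $O(q^{|n-m|})$.

Choose $\gamma>0$ with $e^\gamma q<1$. Then $\tilde L_x$, $\tilde L_x^*$ and $H_x^{-1}$ act on $\ell^\infty$ and are uniformly bounded for $\|\cdot\|_\infty$ and for every $|\cdot|_k$. The matrix identity $\tilde L_xJ_x=I$ holds there too. Finally,
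\[
|(\tilde L_x-\tilde L_y)u|_k\le e^\gamma\Lambda\|u\|_\infty|x-y|_k,
\]
and the adjoints satisfy the same bound. The last estimate now follows from $H_x^{-1}-H_y^{-1}=H_x^{-1}(H_y-H_x)H_y^{-1}$.
\end{proof}

Only the last estimate uses $\Lambda$, so the others also hold for $\tilde\Gamma=\Gamma$. In that case $J_xw$ is tangent to $M$ whenever $w$ is, and it solves \eqref{inh}. This proves (A).

Now fix $\eta$ with $2\eta e^\gamma K\le1/5$. For $z\in M$ and $|u|\le\rho$ put
\[
R_n(z,u)=g_n\pi(z+u)-f_n(z)-\tilde\Gamma_n(z)u .
\]
The difference $D(g_n\pi)(z+u)-\Gamma_n(z)$ is uniformly small when $\rho$ and $\cV$ are small. The last term of $R_n$ has Lipschitz constant at most $\Lambda\rho$ in $z$. We can therefore choose $\rho$ and $\cV$ so that
\begin{equation}\label{lip}
|R_n(z,u)-R_n(z',u')|\le2\eta\,(|z-z'|+|u-u'|).
\end{equation}
Shrink $\cV$ so that also $2K\Delta\le\rho$ and $2K\Lambda\Delta\le1/5$.

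Put $N_x(v)_n=R_{n-1}(x_{n-1},v_{n-1})$. Since $\|N_x(0)\|_\infty\le\Delta$, the map $J_xN_x$ is a contraction of the closed $\rho$-ball of $\ell^\infty$. Its fixed point $v(x)$ satisfies $\|v(x)\|_\infty\le2K\Delta$ and $\|N_x(v(x))\|_\infty\le2\Delta$. The equation $\tilde L_xv=N_x(v)$ reads $x_{n+1}+v_{n+1}=g_n\pi(x_n+v_n)$. Thus $x+v(x)$ lies in $M$ and is an orbit of $G$. Lemma~\ref{green} and \eqref{lip} give
\[
|v(x)-v(y)|_k\le\tfrac15|x-y|_k+\tfrac15\bigl(|x-y|_k+|v(x)-v(y)|_k\bigr),
\]
and hence
\begin{equation}\label{half}
|v(x)-v(y)|_k\le\tfrac12|x-y|_k .
\end{equation}

Define $h_k(x_k)=x_k+v(x)_k$. Then $h_{k+1}f_k=g_kh_k$. Let $\lambda\ge e^\gamma$ bound the Lipschitz constants of all $f_n^{\pm1}$ and $g_n^{\pm1}$, and put $\alpha=\gamma/\log\lambda$. Any two orbits of $F$, and any two orbits of $G$, satisfy
\[
|x_k-y_k|\le|x-y|_k\le(\operatorname{diam}M)^{1-\alpha}|x_k-y_k|^\alpha .
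\]
Together with \eqref{half}, this shows that $h_k$ is injective and that $h_k$ and $h_k^{-1}$ are uniformly $\alpha$-H\"older. By invariance of domain, $h_k(M)$ is open and closed, so it equals $M$. \hfill$\square$

\section{Converse: dichotomies on both half-lines}\label{s4}

The first half of the converse needs only shadowing. For a single diffeomorphism in the $C^1$ topology, robust shadowing was characterized by Sakai (\cite{Sa}).

\begin{theorem}\label{dich}
Let $F$ be a $C^r$ system. If every system in some $\cU(F,\cV)$ has the shadowing property, then $F$ satisfies {\rm(H)}.
\end{theorem}

\noindent{\bf Proof of Theorem~\ref{dich}.}
Take $\delta$ from Lemma~\ref{pert}. Call a matrix sequence $(B_n)_{n\in\Z}$ \emph{realizable} if $\sup_n\|B_n-\tilde A_n\|\le\delta$ for some linearization $\tilde A$ of a limit system of $F$. We first exclude two kinds of realizable sequences (Lemmas~\ref{notan} and~\ref{noss}). We then show that a failure of (H) produces one of them.

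\begin{lemma}\label{persist}
Every realizable $B$ is the linearization along an orbit $x$ of a smooth system $G$ with the following property. If $\psi\in\Diff^\infty(M)$ is close enough to $\id$, if $y\in\Orb(G^\psi)$, and if $\psi_k\to\psi$ in $\Diff^\infty(M)$, then there are $y^k\in\Orb(G^{\psi_k})$ with $d_\infty(y^k,y)\to0$.
\end{lemma}

\begin{proof}
Lemma~\ref{pert}(b) gives a smooth $G\in\cU(F',\cV)$ for a limit system $F'$. Let $G^\psi\in\cU(F',\cV)$. By Lemma~\ref{windows}, all $G^{\psi_k}$ with large $k$ lie in the hull of a single $\hat G\in\cU(F,\cV)$.

Given $\eps$, choose $\eta$ from the shadowing property of $\hat G$. Then every $\eta/2$-pseudo-orbit of every system in $\cH(\hat G)$ is $\eps$-shadowed. Indeed, each finite piece of it extends to an $\eta$-pseudo-orbit of the approximating translates of $\hat G$, and we take a termwise limit of the shadowing orbits. It remains to note that $y$ is a pseudo-orbit of $G^{\psi_k}$ with a single error, which tends to zero.
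\end{proof}

In the next lemma, $W^s$ and $W^u$ are the local stable and unstable manifolds at time $0$ given by Lemma A2 of the Appendix. The lemma does not use shadowing and will be needed again in Section~\ref{s5}.

\begin{lemma}\label{fold}
Let $x$ be an orbit of a smooth system whose linearization $B$ has dichotomies on $\Z_+$ and $\Z_-$. Suppose that $S(B)+U(B)\ne\R^d$ and that
\[
m:=\dim S(B)+\dim U(B)-d+1\ge1 .
\]
Then every neighbourhood of $\id$ in $\Diff^\infty(M)$ contains a continuous family $\psi_s$, $|s|$ small, with $\psi_0(x_0)=x_0$ and the following properties.
\begin{itemize}
\item[(a)] The germ of $\psi_0(W^u)\cap W^s$ at $x_0$ is homeomorphic to the germ of $\{Q=0\}$ at $0$, where $Q$ is a nondegenerate quadratic form on $\R^m$.
\item[(b)] If $m=1$ and $s>0$ is small, then $\psi_{-s}(W^u)\cap W^s$ misses a fixed neighbourhood of $x_0$, while $\psi_s(W^u)\cap W^s$ contains two distinct points that tend to $x_0$ as $s\to0$.
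\end{itemize}
\end{lemma}

\begin{proof}
Put $q=d-\dim S(B)$ and $k=\dim U(B)$, so that $k\ge q\ge1$. Choose coordinates $(a,b)\in\R^{d-q}\times\R^q$ centred at $x_0$ in which $W^s=\{b=0\}$. Parametrize $W^u$ near $x_0$ by $u\mapsto(a(u),b(u))$, $u\in\R^k$, with $u=0$ corresponding to $x_0$. Extend $u$ to a smooth function $u(z)$ near $x_0$ in $M$, and fix a cut-off function $\chi$ equal to $1$ near $x_0$. For a polynomial $\varphi:\R^k\to\R^q$ of degree at most two with small coefficients, the map
\[
z\mapsto z+\chi(z)\bigl(0,\varphi(u(z))\bigr)
\]
is a diffeomorphism $C^\infty$-close to $\id$. Near $x_0$, the image of $W^u$ meets $W^s$ exactly where $b(u)+\varphi(u)=0$.

The map $Db(0)$ is not onto. Choose a small linear $\varphi$ such that $D(b+\varphi)(0)$ has rank exactly $q-1$. After a linear change in $\R^q$, the first $q-1$ components of $b+\varphi$ vanish on a smooth $m$-manifold $Z$ through $0$, and the last component has zero differential at $0$. Add $t|u|^2$ to the last component, with $t\ne0$ small. Its restriction to $Z$ then has a nondegenerate critical point at $0$. This defines $\psi_0$, and subtracting $s$ from the last component defines $\psi_s$. In Morse coordinates on $Z$, the intersection is $\{Q=s\}$. This gives (a), and also (b) after replacing $s$ by $-s$ if necessary.
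\end{proof}

\begin{lemma}\label{notan}
If a realizable $B$ has dichotomies on $\Z_+$ and $\Z_-$ and $\dim S(B)+\dim U(B)=d$, then $S(B)\cap U(B)=\{0\}$.
\end{lemma}

\begin{proof}
Otherwise take $G$ and $x$ from Lemma~\ref{persist} and apply Lemma~\ref{fold} with $m=1$. Then $x$ is an orbit of $G^{\psi_0}$. By Lemma A2 and (b), a fixed $d_\infty$-neighbourhood of $x$ contains no orbit of $G^{\psi_{-s}}$ for small $s>0$. This contradicts Lemma~\ref{persist}.
\end{proof}

Call a bounded sequence $B$ \emph{separated}, with diagonal $(b_n^1,\dots,b_n^d)$, if there is a bounded sequence $T$ such that $T_{n+1}^{-1}B_nT_n$ is upper triangular with diagonal entries $b_n^i>0$, and $\inf_nb^i_n/b_n^{i+1}>1$ for all $i<d$. Replacing $T_n$ by $T_n\diag(1,\kappa,\dots,\kappa^{d-1})$ with small $\kappa$ makes the off-diagonal entries as small as we like.

\begin{lemma}\label{noss}
Let $B$ be realizable and separated. There are no $i$ and $C,\tau>0$ such that
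\begin{equation}\label{ss}
b^i_0\cdots b^i_{n-1}\ge C^{-1}e^{\tau n}\quad\text{and}\quad b^i_{-n}\cdots b^i_{-1}\le Ce^{-\tau n}\qquad\text{for all }n\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that \eqref{ss} holds, and take $G$ and $x$ from Lemma~\ref{persist}. Use the coordinates $u\mapsto\exp_{x_n}(T_nu)$ and the maximum norm. Given $\eta>0$, rescale $T$ as above and then choose $\eps$ small. On $\{|u|\le\eps\}$, the maps $g_n^{\pm1}$ then differ from $u\mapsto\diag(b_n^1,\dots,b_n^d)^{\pm1}u$ by at most $\eta|u|$. Write $u^{\le i}$, $u^{>i}$ and so on for groups of coordinates, an empty group being zero.

Choose $\eta$ so that $b_n^i-2\eta\ge e^{-\tau/2}b_n^i$ and, if $i<d$, $3\eta<b_n^i-b_n^{i+1}$ for all $n$. Let $(u_n)_{n\ge0}$ be a forward orbit in the $\eps$-ball. If $|u_n^{>i}|<2|u_n^{\le i}|$, then
\[
|u_{n+1}^{\le i}|\ge(b_n^i-2\eta)|u_n^{\le i}|,
\]
and, when $i<d$,
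\[
|u_{n+1}^{>i}|\le(2b_n^{i+1}+2\eta)|u_n^{\le i}|<2|u_{n+1}^{\le i}| .
\]
So the inequality persists, and \eqref{ss} makes $u_n$ unbounded, which is impossible. Hence $|u_0^{\le i}|\le\frac12|u_0^{>i}|$. For small $\eta$ the same argument applies to the inverse maps, with the order of the coordinates reversed. It shows that a point $z$ at time $0$ whose backward orbit stays in the $\eps$-ball satisfies $|z^{\ge i}|\le\frac12|z^{<i}|$.

Let $\psi_s$ be the translation by $se_i$ near $x_0$, cut off further away. By Lemma~\ref{persist}, $G^{\psi_s}$ has an orbit close to $x$ for some small $s\ne0$. This gives $u_0$ and $z$ as above with $u_0=z+se_i$. Then
\[
|z^{<i}|=|u_0^{<i}|\le\tfrac12|u_0^{>i}|=\tfrac12|z^{>i}|\le\tfrac14|z^{<i}| .
\]
It follows that $z=0$ and $u_0=0$, contrary to $s\ne0$.
\end{proof}

We need a quantitative form of general position. For every $a>0$ there is $\theta=\theta(a)\in(0,1)$ with two properties.
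\begin{itemize}
\item[(G1)] For all orthogonal $O,O'$ there is an orthogonal $R$ with $\|R-I\|\le a$ such that the leading principal minors of $O'RO$ have modulus at least $\theta$.
\item[(G2)] For all subspaces $E,E'$ with $\dim E+\dim E'=d$ there is an orthogonal $R$ with $\|R-I\|\le a$ such that $\R^d=RE\oplus E'$, with projections of norm at most $1/\theta$.
\end{itemize}
Indeed, for a fixed pair, almost every $R$ near $I$ works with some $\theta$. The same $R$ works for nearby pairs with a smaller $\theta$, and the pairs form a compact set.

Let $\sigma_1\ge\dots\ge\sigma_d$ denote singular values. The next lemma is Millionshchikov's density theorem (\cite{Mi}), proved by his method of rotations. We include the proof because we need the bounds \eqref{sv}.

\begin{lemma}\label{mill}
Let $(A_n)_{n\ge0}$ be bounded and $\beta>0$. For every large $N$ there is a separated $(B_n)_{n\ge0}$ with $\sup_n\|B_n-A_n\|\le\beta$ and
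\begin{equation}\label{sv}
e^{-\beta}\sigma_i(P_j)^{1/N}\le b_n^i\le\sigma_i(P_j)^{1/N}\qquad(jN\le n<(j+1)N),
\end{equation}
where $P_j=A((j+1)N,jN)$.
\end{lemma}

\begin{proof}
Fix a small $a\le\beta/d$ and let $\theta=\theta(a)$. Starting from $O_0=I$, we use the Gram--Schmidt process to choose orthogonal $O_n$ such that $C_n=O_{n+1}^TA_nR_nO_n$ is upper triangular with positive diagonal entries $c_n^i$. Here $R_n=I$ unless $N$ divides $n$. At $n=jN$, take a singular value decomposition $P_j=O''\Sigma O'$ and choose $R_n$ by (G1) for the pair $O_n,O'$.

The product of $c_n^1\cdots c_n^i$ over the $j$th block is the $i$-volume of the image under $P_j$ of the first $i$ columns of $R_{jN}O_{jN}$. It lies between $\theta\sigma_1\cdots\sigma_i$ and $\sigma_1\cdots\sigma_i$. Hence
\[
\kappa_j^i:=\sigma_i(P_j)\Big/\prod_{n=jN}^{(j+1)N-1}c_n^i\in[\theta,1/\theta].
\]
On the $j$th block put $D_n=\diag\bigl(e^{-ia}(\kappa_j^i)^{1/N}\bigr)_{i=1}^d$ and $B_n=O_{n+1}D_nC_nO_n^T$. Then $\|B_n-A_n\|\le\beta$ if $a$ is small and $N$ is large. The $i$th diagonal entries of $D_nC_n$ have product $e^{-iaN}\sigma_i(P_j)$ over the block. A bounded diagonal change of variables, equal to $I$ at multiples of $N$, makes them constant on each block. Thus $b_n^i=e^{-ia}\sigma_i(P_j)^{1/N}$ and $b_n^i/b_n^{i+1}\ge e^a$.
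\end{proof}

We now prove (H). Time reversal $(f_n)\mapsto(f_{-n-1}^{-1})$ preserves the hypothesis, so it is enough to treat $\Z_+$. Let $A$ be a linearization of a system in $\cH(F)$, and put $\mu=\sup_n\|A_n\|$. Choose $\tau>0$ with $(e^{3\tau}-1)(\mu+\delta)\le\delta/2$, and put
\[
\beta=\min\{\tau,\delta/2\},\qquad a=\min\{\delta/(2\mu),1/2\},\qquad\theta=\theta(a).
\]
Take $B$ from Lemma~\ref{mill}, with $N\ge2$ so large that
\begin{equation}\label{N}
a\theta e^{\tau N}>1 .
\end{equation}
For $|t|\le3\tau$, every forward limit of $e^tB$ is realizable and separated.

\emph{Step 1: the diagonal of $B$ is hyperbolic.}
Fix $i$ and $|t|\le2\tau$. Suppose that a forward limit of the scalar sequence $(e^tb_n^i)^{-1}$ has a nonzero bounded solution. Then a corresponding forward limit of $e^{t+\tau}B$ satisfies \eqref{ss}, contrary to Lemma~\ref{noss}. By Lemma A1, the sequence $e^tb^i$ is therefore uniformly expanding or uniformly contracting on $\Z_+$. Both properties are open in $t$, so the same one holds for all $|t|\le2\tau$. Since $b_n^i$ decreases in $i$, there are $k\in\{0,\dots,d\}$ and $C$ such that, for $n>m\ge0$,
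\begin{equation}\label{diag}
\begin{aligned}
b_m^i\cdots b_{n-1}^i&\ge C^{-1}e^{2\tau(n-m)}&&(i\le k),\\
b_m^i\cdots b_{n-1}^i&\le Ce^{-2\tau(n-m)}&&(i>k).
\end{aligned}
\end{equation}
By \eqref{sv}, the products over any $l$ consecutive blocks satisfy
\begin{equation}\label{blocks}
\prod\sigma_k(P_j)\ge C^{-1}e^{\tau Nl}\ \text{ if }k>0,\qquad
\prod\sigma_{k+1}(P_j)\le Ce^{-\tau Nl}\ \text{ if }k<d.
\end{equation}

\emph{Step 2: a bounded solution creates a tangency.}
Suppose that a forward limit $\tilde A$ of $A$ has a nonzero bounded solution $v$. After a fixed shift and passage to a subsequence, the limit is taken along multiples of $N$, and $B$ and $T$ converge along the same times. Let $\tilde B$ be the limit of $B$. From now on $P_j=\tilde A((j+1)N,jN)$ for $j\in\Z$. The estimates \eqref{diag} and \eqref{blocks} then hold on the whole line.

After rescaling, the triangular form of $\tilde B$ is an arbitrarily small perturbation of its diagonal. By roughness of dichotomies (\cite[Section 7.6]{He}), $\tilde B$ has an exponential dichotomy on $\Z$. Its stable spaces $S_n$ have dimension $d-k$ and its unstable spaces $U_n$ have dimension $k$. We construct a sequence $B'$ with $\sup_n\|B_n'-\tilde A_n\|\le\delta$ which equals $\tilde B$ for large $|n|$ and satisfies $v_0\in S(B')\cap U(B')$.

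Consider first $n\ge0$. If $k=0$, put $B_n'=\tilde B_n$. If $k>0$, there is $j\ge0$ such that $w=v_{jN}$ satisfies
\[
|P_jw|\le a\theta\,\sigma_k(P_j)|w|,
\]
since otherwise \eqref{N} and \eqref{blocks} would make $v$ unbounded. Let $E'$ be a $k$-dimensional subspace on which $P_j^{-1}$ has norm $1/\sigma_k(P_j)$. By (G2), there is an orthogonal $R$ with $\|R-I\|\le a$ such that
\[
P_jw=Rs+e,\qquad s\in S_{(j+1)N},\quad e\in E',\quad|e|\le|P_jw|/\theta .
\]
Then $|P_j^{-1}e|\le a|w|$. So there is a matrix $Y$ with $\|Y-I\|\le a$ and $Yw=w-P_j^{-1}e$, and we have $R^{-1}P_jYw=s$. Put $B'_n=\tilde B_n$ for $n\ge(j+1)N$. For $0\le n<(j+1)N$ put $B_n'=\tilde A_n$, except that
\[
B'_{jN}=\tilde A_{jN}Y,\qquad B'_{(j+1)N-1}=R^{-1}\tilde A_{(j+1)N-1}.
\]
Then $v_0\in S(B')$.

Now consider $n<0$. If $k=d$, put $B_n'=\tilde B_n$. If $k<d$, then \eqref{N} and \eqref{blocks} give $j\le-1$ such that $w=v_{(j+1)N}$ satisfies $|P_j^{-1}w|\le a\theta|w|/\sigma_{k+1}(P_j)$. Apply (G2) to $U_{jN}$ and a $(d-k)$-dimensional subspace on which $P_j$ has norm $\sigma_{k+1}(P_j)$. We get
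\[
P_j^{-1}w=Ru+e,\qquad u\in U_{jN},\quad|P_je|\le a|w| .
\]
Thus $P_jRu=Yw$ for a matrix $Y$ with $\|Y-I\|\le a$, and $\|Y^{-1}-I\|\le2a$. Put $B_n'=\tilde B_n$ for $n<jN$. For $jN\le n<0$ put $B_n'=\tilde A_n$, except that
\[
B'_{jN}=\tilde A_{jN}R,\qquad B'_{(j+1)N-1}=Y^{-1}\tilde A_{(j+1)N-1}.
\]
Then $v_0\in U(B')$.

The sequence $B'$ is realizable because $2a\mu\le\delta$ and $\beta\le\delta$. It differs from $\tilde B$ at finitely many times. So it has dichotomies on both half-lines, with $\dim S(B')=d-k$ and $\dim U(B')=k$. This contradicts Lemma~\ref{notan}.

Hence no forward limit of $A$ has a nonzero bounded solution. By Lemma A1, $A$ has an exponential dichotomy on $\Z_+$. \hfill$\square$

\section{Converse: transversality}\label{s5}

We can now prove the main result.

\begin{theorem}\label{main}
Let $1\le r\le\infty$ and let $F$ be a $C^r$ system on $M$. The following are equivalent:
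\begin{itemize}
\item[(i)] $F$ is $C^r$-structurally stable;
\item[(ii)] $F$ satisfies {\rm(H)} and {\rm(T)};
\item[(iii)] $F$ satisfies {\rm(A)};
\item[(iv)] $F$ is $C^1$-structurally stable.
\end{itemize}
\end{theorem}

When the form $Q$ in Lemma~\ref{fold} is indefinite, the intersection cannot be removed, so the method of Section~\ref{s4} does not detect the tangency. We compare topological types of intersections instead, as is done for periodic orbits in \cite{Rs1}.

\medskip\noindent{\bf Proof of Theorem~\ref{main}.}
Theorem~\ref{suff} gives (ii)$\Rightarrow$(iii)$\Rightarrow$(iv), and (iv)$\Rightarrow$(i) is immediate. Assume (i).

\begin{lemma}\label{inherit}
All systems in some $\cU(F,\cV)$ have the shadowing property, and every $F'\in\cH(F)$ is $C^r$-structurally stable.
\end{lemma}

\begin{proof}
Given $\eps$, take $\cV$ from the definition of stability and $\delta$ from Lemma~\ref{pert}. A $\delta$-pseudo-orbit of $F$ is an orbit of a system that is $\eps$-conjugate to $F$, so it is $\eps$-shadowed. Thus $F$ has the shadowing property. Equicontinuity of $h_n^{\pm1}$ transfers this property to every system conjugate to $F$.

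The second statement is clear for translates. Let $F'$ be a limit system and $G\in\cU(F',\cV)$. Apply Lemma~\ref{windows} with $G^k=G$, and take an $\eps$-conjugacy from $F$ to $\hat G$. By the Arzel\`a--Ascoli theorem, suitable translates of this conjugacy and of its inverse converge termwise. The limit is an $\eps$-conjugacy from $F'$ to $G$.
\end{proof}

Theorem~\ref{dich} now gives (H). Suppose that (T) fails for the linearization $A$ along an orbit $x$ of $F'\in\cH(F)$, and put
\[
m=\dim S(A)+\dim U(A)-d+1 .
\]
Take $\rho$ and $\cV_0$ from Lemma A2, and put $\eps=\rho/8$. Choose $\cV\subset\cV_0$ so that all systems in $\cU(F',\cV)$ are $\eps$-conjugate to $F'$. Lemma~\ref{pert}(b) gives a smooth $G\in\cU(F',\cV)$ with the orbit $x$ and the same linearization $A$. Let $W^s$ and $W^u$ be its local manifolds.

By Sard's theorem, there is a diffeomorphism $\psi$, equal to a small translation on the normal coordinate ball containing $W^u$, such that $\psi(W^u)$ is transversal to $W^s$ and $G^\psi\in\cU(F',\cV)$. By Lemma A2, the orbits of $G^\psi$ at distance less than $\rho/2$ from $x$ form a topological manifold of dimension $m-1$, which is empty if $m\le0$. The conjugacy maps
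\[
\mathcal B=\{y\in\Orb(F'):d_\infty(x,y)<2\eps\}
\]
homeomorphically onto an open subset of this manifold. Hence $m\ge1$, and $\mathcal B$ is a topological $(m-1)$-manifold.

Suppose that $m\ge2$. Take $\psi_0$ from Lemma~\ref{fold}, so close to $\id$ that $G^{\psi_0}\in\cU(F',\cV)$ and Lemma A2 applies. The conjugacy sends the orbit $x$ of $G^{\psi_0}$ into $\mathcal B$. Therefore $\{Q=0\}$ is a topological $(m-1)$-manifold near $0$. If $Q$ is definite, this set is a single point, which is impossible. Otherwise it is the open cone over $S^{p-1}\times S^{q-1}$, where $(p,q)$ is the signature of $Q$. Its local homology at $0$ is then the shifted reduced homology of this product, which has total rank $3$. The local homology of a manifold has total rank $1$, so this is impossible too.

Suppose that $m=1$. Then $\mathcal B$ is discrete, so for some $\eps'\in(0,\eps)$ no other orbit of $F'$ lies within $2\eps'$ of $x$. Choose $\cV$ and $G$ again with $\eps'$ in place of $\eps$. By Lemma~\ref{fold}(b) and Lemma A2, some $G^{\psi_s}\in\cU(F',\cV)$ has two distinct orbits within $\eps'$ of $x$. The conjugacy gives two distinct orbits of $F'$ within $2\eps'$ of $x$, a contradiction. This proves (T). \hfill$\square$

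\begin{remark}
Closeness of the conjugacy to the identity is used both for shadowing and for (T). We do not know whether it can be omitted from (i). The proof also uses time-dependent perturbations in an essential way, and it makes no claim about the autonomous $C^r$ stability conjecture.
\end{remark}

\section{Applications}\label{s6}

We first treat Eq.~\eqref{ode}. A \emph{$C^r$ field} is a time-dependent vector field whose space derivatives of orders $0$ to $r$ are bounded and uniformly continuous on $\R\times M$. We use the topology of uniform convergence of these derivatives. The hull of $X$ is the closure of its time translates under locally uniform convergence. We call $X$ \emph{$C^r$-structurally stable} if, for every $\eps>0$ and every $C^r$ field $Y$ close enough to $X$, some homeomorphism $\mathsf h$ of $\R\times M$ has three properties: it maps the integral curves of $X$ onto those of $Y$, it moves points by at most $\eps$, and $\mathsf h^{\pm1}$ are uniformly continuous.

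\begin{cor}\label{odecor}
Let $1\le r\le\infty$. A $C^r$ field $X$ is $C^r$-structurally stable if and only if, along every solution of every field in its hull, the variational equation has exponential dichotomies on $\R_+$ and $\R_-$, and the stable subspace of the first and the unstable subspace of the second span the tangent space at time $0$.
\end{cor}

\begin{proof}
Let $\Phi_Y(t,s)$ be the evolution of a field $Y$. Then $F_Y=(\Phi_Y(n+1,n))_n$ is a $C^r$ system. The condition in the statement is equivalent to (H) and (T) for $F_X$, because the variational equations have bounded coefficients.

A conjugacy $(h_n)$ from $F_X$ to $F_Y$ gives the homeomorphism
\[
\mathsf h(t,z)=\bigl(t,\Phi_Y(t,n)h_n\Phi_X(n,t)z\bigr),\qquad n=\lfloor t\rfloor .
\]
Conversely, $\mathsf h$ gives the conjugacy $h_n(z)=\Phi_Y(n,t')z'$, where $(t',z')=\mathsf h(n,z)$, and $\mathsf h^{-1}$ gives its inverse in the same way. For $Y$ near $X$, both constructions preserve uniform continuity and closeness to the identity. Sufficiency therefore follows from Theorem~\ref{suff}.

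For necessity, we repeat Sections~\ref{s4} and~\ref{s5} within the class of systems $F_Y$. The neighbourhoods are now given by $\sup_t\|Y(t,\cdot)-X'(t,\cdot)\|_{C^l}<\nu$, where $l\le r$ is finite and $X'$ is a limit of integer translates of $X$. Those sections create perturbations only through Lemma~\ref{pert}, Lemma~\ref{windows}, and the operation $G\mapsto G^\psi$ for smooth $G$. We realize each of these by fields. Fix a smooth function $\lambda:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$.

\emph{Lemma~\ref{pert}.} We add fields of the form $\chi(u)(b(t)+E(t)u)$, written in normal coordinates at a moving point $c(t)$. For (a), let $\exp_{y_n}e_n=\Phi_{X'}(n,n+1)y_{n+1}$ and
\[
c(t)=\Phi_{X'}(t,n)\exp_{y_n}\bigl(\lambda(t-n)e_n\bigr),\qquad n\le t\le n+1 .
\]
Take $b=\dot c-X'(t,c)$ and $E=0$. For (b), let $c$ be the given solution, and first mollify $X'$ in the space variable to obtain a nearby $C^\infty$ field. Choose $b$ so that $c$ is again a solution. Choose $E$ so that the variational equation on $[n,n+1]$ has the fundamental matrix
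\[
D\Phi_{X'}(t,n)(x_n)\,\bigl(I+\lambda(t-n)(A_n^{-1}B_n-I)\bigr).
\]
In both cases $b$ and $E$ are uniformly small and uniformly continuous.

\emph{Lemma~\ref{windows}.} If the fields $Y^k$ converge uniformly, take
\[
\hat Y(t,\cdot)=X(t,\cdot)+\sum_j\kappa_j(t-t_j)\,(Y^{k(j)}-X')(t-t_j,\cdot).
\]
Here $\kappa_j:\R\to[0,1]$ is $1$-Lipschitz, equals $1$ on $[1-j,j-1]$ and vanishes outside $[-j,j]$.

\emph{The operation $G^\psi$.} Let $Y$ be a $C^\infty$ field and let $\psi$ be close to $\id$. For $-1\le t\le0$ put $\psi_t(z)=\exp_z\bigl(\lambda(t+1)\exp_z^{-1}\psi(z)\bigr)$, and let $Z_t$ be the vector field generating this isotopy. Add $\Phi_Y(t,0)_*Z_t$ to $Y$ on $[-1,0]$. The new evolution from time $-1$ to time $t$ is $\Phi_Y(t,0)\psi_t\Phi_Y(0,-1)$, so the new system is $F_Y^\psi$. The added field depends continuously on $\psi$ and vanishes for $\psi=\id$.
\end{proof}

Next we take a constant sequence. The result is a $C^r$ counterpart, for our notion of stability, of the $C^1$ theorem of Franks (\cite{Fr2}).

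\begin{cor}
Let $1\le r\le\infty$ and $f\in\Diff^r(M)$. The constant system $f_n=f$ is $C^r$-structurally stable if and only if $f$ satisfies Axiom A and strong transversality.
\end{cor}

\begin{proof}
Ma\~n\'e (\cite{Ma1}) proved that $f$ satisfies these two conditions if and only if $T_zM=E^+_z+E^-_z$ for all $z$, where $E_z^\pm=\{v:|Df^n(z)v|\to0\text{ as }n\to\pm\infty\}$. Conditions (H) and (T) imply this identity. Conversely, limit points of orbits are nonwandering, so Axiom A and Lemma A1, applied in both time directions, give (H). The identity then gives (T). Now apply Theorem~\ref{main}.
\end{proof}

\section*{Appendix: Two standard lemmas}

We record two known facts in the form used above. The first is the noncriticality criterion (cf.\ \cite[Lecture 2]{Co}). The second is the stable manifold theorem, proved by Irwin's method (\cite{Ir}).

\medskip\noindent{\bf Lemma A1.}
{\it If no forward limit of a bounded sequence $(A_n)_{n\ge0}$ has a nonzero bounded solution on $\Z$, then $A$ has an exponential dichotomy on $\Z_+$.}

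\begin{proof}
There is $N$ such that every solution satisfies
\[
\max_{|j|\le N}|v_{n+j}|\ge2|v_n|\qquad(n\ge N).\tag{$*$}
\]
Otherwise normalized translates of solutions would converge to a nonzero bounded solution of a forward limit.

For a bounded solution put $\mu_m=\sup_{n\ge m}|v_n|$. By $(*)$ we have $\mu_{m+N}\le\mu_m/2$. Hence $\mu_m=\max_{m\le n<m+N}|v_n|\le C|v_m|$. This gives uniform exponential contraction of the solutions starting in $S(A)$.

Let $E$ be a complement of $S(A)$. For a unit vector $v_0\in E$ put $\nu_n=\max_{0\le m\le n}|v_m|$. By compactness of the unit sphere, there is $n_0$ with $\nu_{n_0}>\nu_N$ for all such $v_0$. For $n\ge n_0$, the maximum $\nu_n$ is attained at some $m>N$, and $(*)$ forces $m>n-N$. Hence $\nu_n\le C|v_n|$ and $\nu_{n+N}\ge2\nu_n$. This gives uniform exponential expansion of the solutions starting in $E$.

Finally, for a fixed large $l$, any unit vectors $s\in A(m,0)S(A)$ and $e\in A(m,0)E$ satisfy $|A(m+l,m)(e-s)|\ge1$. So $|e-s|$ is bounded below, and the projections are bounded.
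\end{proof}

\noindent{\bf Lemma A2.}
{\it Let $x$ be an orbit of a $C^1$ system $F$ whose linearization $A$ has dichotomies on $\Z_+$ and $\Z_-$. There are an arbitrarily small $\rho>0$ and a neighbourhood $\cV_0$ of $\id$ in $\Diff^1(M)$ such that the following holds for every smooth $G\in\cU(F,\cV_0)$ that has the orbit $x$ with linearization $A$.

The points $y_0$ of the half-orbits $(y_n)_{n\ge0}$ of $G$ with $\sup_{n\ge0}\dist(y_n,x_n)<\rho$ form a smooth embedded submanifold $W^s$, with tangent space $S(A)$ at $x_0$. The half-orbit depends continuously on $y_0\in W^s$ in the uniform metric. Backward half-orbits give a submanifold $W^u$ with the same properties and tangent space $U(A)$.

Consequently, if $\psi$ moves points by less than $\rho/2$, then $y\mapsto y_0$ is a homeomorphism of $\{y\in\Orb(G^\psi):d_\infty(x,y)<\rho/2\}$ onto an open subset of $\psi(W^u)\cap W^s$.}

\begin{proof}
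In normal coordinates at the points $x_n$, the forward half-orbits solve $Lv=R(v)$, where $(Lv)_n=v_{n+1}-A_nv_n$. The map $R$ is smooth on the $\rho$-ball of $\ell^\infty(\Z_+)$, with $R(0)=0$ and $DR(0)=0$. Its Lipschitz constant is small when $\rho$ and $\cV_0$ are small.

By the dichotomy, $v\mapsto(Lv,\Pi_0v_0)$ is an isomorphism onto $\ell^\infty(\Z_+)\times S(A)$. So $\Theta(v)=(Lv-R(v),\Pi_0v_0)$ is a smooth diffeomorphism of the ball onto an open set. The half-orbits are $\Theta^{-1}(0,s)$, with $s$ in an open subset of $S(A)$. Their initial points form a smooth graph over this subset, tangent to $S(A)$ at $0$. The inverse maps give $W^u$ in the same way.

For the last statement, note that an orbit of $G^\psi$ consists of a backward half-orbit of $G$ ending at a point $z$ and the forward half-orbit of $G$ starting at $\psi(z)$.
\end{proof}

\end{document}
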